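\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pg}{\mathrm{P}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Subnearring membership]{The subnearring membership problem for integer polynomials is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which integer polynomials can be obtained from given ones by addition, subtraction and composition. We show that this problem, the subnearring membership problem for $(\ZZ[x],+,\circ)$, is undecidable. It is undecidable already for a fixed subnearring with one generator. As a consequence, there is a polynomial $f\in\ZZ[x]$ such that no algorithm recognizes the term operations of the expanded group $(\ZZ,+,-,f)$. In contrast, it is decidable whether some nonzero integer multiple of a given polynomial lies in a given finitely generated subnearring.
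\end{abstract}

\maketitle

\section{Introduction}

The polynomials in one variable over $\ZZ$ form a nearring under addition and composition \cite{Pil83}. For $F\subseteq\ZZ[x]$, the subnearring $\gen{F}$ generated by $F$ consists of the polynomials that can be built from $F$ by addition, subtraction and composition. The \emph{subnearring membership problem} asks whether $h\in\gen{F}$, for a given polynomial $h$ and a given finite set $F$.

Even small generating sets lead to nontrivial answers. In \cite[Theorem 1.1]{Aic13} E.~Aichinger proved that $\sum_i c_ix^i$ lies in $\gen{x,x^2}$ if and only if $c_0=0$ and $2^{s_2(i)-1}$ divides $c_i$ for all $i>0$, where $s_2$ is the binary digit sum. In \cite{AK17} E.~Aichinger and S.~Kreinecker solved the membership problem for each of the sixteen subsets of $\{1,x,x^2,x^3\}$, and showed that $\ZZ[x]$ has continuum many subnearrings. Their descriptions consist of explicit linear congruences for the coefficients. As far as we know, it has remained open whether membership is decidable for arbitrary finite $F$.

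The problem can also be read as a question on clones containing the addition of a cyclic group, since $\gen{F\cup\{x\}}$ is the unary part of the clone of $(\ZZ,+,-,F)$. Clones containing the addition are described for groups of prime order in \cite{Kre19}, and for cyclic groups of squarefree order in \cite{Fio21}. On a finite set, membership in a finitely generated clone can be decided by exhaustive search. Expressibility for general systems of polynomials under superposition was considered by V.~Sh.~Darsalia \cite{Dar99}.

Our main result says that the subnearring membership problem is as hard as the halting problem, and that one generator is enough.

\begin{Thm}\label{ThmMain}
Let $K\subseteq\NN_0$ be recursively enumerable. Then there are a polynomial $f\in\ZZ[x]$ and a computable sequence $(h_n)_{n\in\NN_0}$ in $\ZZ[x]$ such that for all $n\in\NN_0$:
\[
n\in K\iff h_n\in\gen{x,f}\iff h_n\circ f\in\gen{f}.
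\]
In particular, $(\ZZ[x],+,\circ)$ has a one-generated subnearring with undecidable membership problem.
\end{Thm}

The proof is given in Section \ref{SecUnd}. It passes through a closure operator with one fixed nonlinear operation. For a prime $p$, we write $R=\ZZ_{(p)}$ for the ring of rational numbers with denominator prime to $p$.

\begin{Def}\label{DefClosed}
Let $B$ be a commutative $R$-algebra. An $R$-submodule $S$ of $B$ is \emph{$p$-closed} if:
\begin{enumerate}
\item $1\in S$;
\item $u^p\in S$ for all $u\in S$.
\end{enumerate}
We denote by $\Pg(G)$ the least $p$-closed submodule containing $G\subseteq B$. A polynomial in $\QQ[x]$ has \emph{type} $d$ if all exponents that occur in it are congruent to $d$ modulo $p-1$. A finite set $G\subseteq x\ZZ[x]$ is \emph{separated} if every $g\in G$ has a type $d_g$, and the $2|G|+4$ numbers
\[
0,\ 1,\ 2,\ 3,\qquad d_g,\ 3d_g\quad(g\in G)
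\]
are pairwise incongruent modulo $p-1$.
\end{Def}

In $\Pg(G)$ the members of $G$ are only starting values. In a subnearring every generator is also an operation, which can be applied to everything built so far. This is the main obstacle to encoding computations in subnearrings. The next theorem removes it, up to an error divisible by $p^2$.

\begin{Thm}\label{ThmEmb}
Let $p\geq5$ be a prime and let $G\subseteq x\ZZ[x]$ be separated. Then there are nonconstant $f,\tau\in\ZZ[x]$ with $f(0)=1$ such that the $R$-span $M$ of $\gen{x,f}$ contains $p^8x^2$ and satisfies:
\[
\Pg(G)\ \subseteq\ \{g\in R[x]\mid g\circ\tau\in M\}\ \subseteq\ \Pg(G)+p^2R[x].
\]
\end{Thm}

We prove Theorem \ref{ThmEmb} in Section \ref{SecEmb}. From Theorem \ref{ThmMain} we obtain the following result on expansions of the group of integers.

\begin{Cor}\label{CorClone}
There is $f\in\ZZ[x]$ such that it is undecidable whether a given $h\in\ZZ[x]$ induces a term operation of $(\ZZ,+,-,f)$. Consequently, it is undecidable whether $(\ZZ,+,-,f)$ and $(\ZZ,+,-,f,h)$ are term equivalent, and also whether they are polynomially equivalent.
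\end{Cor}

Finally, the undecidability disappears if we allow denominators.

\begin{Thm}\label{ThmRat}
There is an algorithm that, given a finite set $F\subseteq\ZZ[x]$ and $h\in\ZZ[x]$, decides whether $kh\in\gen{F}$ for some nonzero integer $k$.
\end{Thm}

Corollary \ref{CorClone} and Theorem \ref{ThmRat} are proved at the end of Section \ref{SecUnd}.

\section{Preliminaries and notation}

We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $[n]=\{1,\dots,n\}$. Both $g\circ u$ and $g(u)$ denote substitution, while $gu$ and $g^n$ always refer to the ring product. A set $M$ is \emph{closed under} a polynomial $g$ if $g(u)\in M$ for all $u\in M$.

Throughout, $p\geq5$ is a prime, $R=\ZZ_{(p)}$, and $v_p$ is the $p$-adic valuation. Types are added when polynomials are multiplied, and multiplied when polynomials are composed. Every $f\in\ZZ[x]$ is uniquely a sum of polynomials of types $0,\dots,p-2$, which we call the \emph{components} of $f$.

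We use two standard facts about a commutative ring $B$. The first is that for $u,v\in B$ and $j\in\NN$:
\begin{equation}\label{EqLift}
u\equiv v \pmod{p^jB}\quad\Longrightarrow\quad u^p\equiv v^p\pmod{p^{j+1}B}.
\end{equation}
The second is the polarization identity:
\begin{equation}\label{EqPol}
j!\,u_1\cdots u_j=\sum_{I\subseteq[j]}(-1)^{j-|I|}\Bigl(\sum_{i\in I}u_i\Bigr)^j.
\end{equation}

A \emph{Minsky machine} has a finite set $Q$ of states, an initial state $q_0$, a halting state $q_h$, and two counters with values in $\NN_0$. The halting state has no instruction. Every other state has exactly one instruction, of one of the following forms, where $j\in\{1,2\}$ and $q',q''\in Q$:
\begin{itemize}
\item $\mathrm{inc}(j,q')$: add $1$ to counter $j$ and go to $q'$;
\item $\mathrm{dec}(j,q',q'')$: if counter $j$ is $0$, go to $q'$; otherwise subtract $1$ from it and go to $q''$.
\end{itemize}
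Thus every configuration $(q,n_1,n_2)\in Q\times\NN_0^2$ with $q\neq q_h$ has exactly one successor.

\begin{Thm}[{\cite{Min61}; see also \cite{Sap15}}]\label{ThmMinsky}
For every recursively enumerable $K\subseteq\NN_0$ there is a Minsky machine whose computation from $(q_0,2^n,0)$ reaches $(q_h,0,0)$ if and only if $n\in K$.
\end{Thm}

\section{Facts about subnearrings and $p$-closed modules}

The first lemma is known; see \cite[Lemma 2.1]{Aic13} and \cite[Lemma 2.3]{AK17}. We include its short proof.

\begin{Lem}\label{LemGen}
Let $F\subseteq\ZZ[x]$ and let $f\in\ZZ[x]$ be nonconstant.
\begin{enumerate}
\item $\gen{F}$ is the least additive subgroup of $\ZZ[x]$ that contains $F$ and is closed under all members of $F$.
\item For all $h\in\ZZ[x]$, we have $h\in\gen{x,f}$ if and only if $h\circ f\in\gen{f}$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $M$ be the subgroup in (1). Clearly $M\subseteq\gen{F}$. The polynomials under which $M$ is closed form a subnearring. It contains $F$, and hence it contains $M$. So $M$ is a subnearring, which proves (1).

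By (1), $\gen{x,f}$ and $\gen{f}$ are the subalgebras of $(\ZZ[x],+,-,u\mapsto f(u))$ generated by $x$ and by $f$, respectively. The map $h\mapsto h\circ f$ is an injective endomorphism of this algebra that sends $x$ to $f$. This proves (2).
\end{proof}

Sorting monomials by their degree modulo $p-1$ and passing from powers to multilinear products are the basic tools for clones containing an addition in \cite[Section 3]{Kre19} and \cite[Section 5]{Fio21}. The next two lemmata give the versions that we need over $R$. The first allows one polynomial to do the work of several.

\begin{Lem}\label{LemComp}
Let $f\in\ZZ[x]$ and let $M$ be the $R$-span of $\gen{x,f}$. Then $M$ is closed under every component of $f$.
\end{Lem}

\begin{proof}
We first show that $M$ is closed under $f$. Every element of $M$ has the form $kv$ with $k\in R$ and $v\in\gen{x,f}$. Newton interpolation in the variable $k$ gives:
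\[
f(kv)=\sum_{j=0}^{\deg f}\binom{k}{j}\sum_{i=0}^j(-1)^{j-i}\binom{j}{i}f(iv).
\]
The inner sums lie in $\gen{x,f}$. Moreover $\binom{k}{j}\in R$, because $k$ is a $p$-adic limit of integers. Hence $f(kv)\in M$.

Let $f_d$ be the component of type $d$, and let $\gamma\in\ZZ$ be a primitive root modulo $p$. Let $\chi_1\in R[Z]$ be the product of the polynomials $Z-\gamma^n$ with $0\leq n\leq\deg f$ and $n\equiv d\pmod{p-1}$. Let $\chi_2$ be the corresponding product over $n\not\equiv d$. A factor of $\chi_1$ and a factor of $\chi_2$ differ by a unit of $R$, so $\chi_1$ and $\chi_2$ are comaximal. Choose $\chi=\sum_ic_iZ^i\in R[Z]$ with $\chi\equiv1\pmod{\chi_1}$ and $\chi\equiv0\pmod{\chi_2}$. Comparing coefficients, we get $f_d(x)=\sum_ic_if(\gamma^ix)$. Thus $M$ is closed under $f_d$.
\end{proof}

For a subset $E$ of a ring, we denote by $\Pi(E)$ the set of all products of $p$ elements of $E$, with repetitions allowed. If $1\in E$, then $\Pi(E)$ also contains all shorter products.

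\begin{Lem}\label{LemClosed}
Let $B$ be a commutative $R$-algebra and let $1\in E\subseteq B$. Let $S$ be the $R$-span of $E\cup p\Pi(E)$.
\begin{enumerate}
\item $S\subseteq\Pg(E)$.
\item If $u^p\in S$ for all $u\in E$, then $\Pg(E)\subseteq S+p^2B$.
\end{enumerate}
\end{Lem}

\begin{proof}
Item (1) follows from \eqref{EqPol} with $j=p$, since $(p-1)!$ is a unit of $R$. For (2) we show that $S+p^2B$ is $p$-closed. Every $u\in S+p^2B$ is congruent modulo $pB$ to a sum $\sum_ic_iu_i$ with $c_i\in R$ and $u_i\in E$. By \eqref{EqLift}, $u^p\equiv(\sum_ic_iu_i)^p\pmod{p^2B}$. By the multinomial theorem, this power is the sum of $\sum_ic_i^pu_i^p$ and an $R$-linear combination of elements of $p\Pi(E)$. So it lies in $S$.
\end{proof}

\begin{Rem}\label{RemWaring}
There are integers $c_j$ such that in $\ZZ[U,V]$:
\begin{equation}\label{EqWaring}
U^p-V^p=(U-V)^p+p\sum_{j=1}^{(p-1)/2}c_j(UV)^j(U-V)^{p-2j}.
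\end{equation}
Indeed, $U^p+W^p-(U+W)^p$ is $p$ times a symmetric integer form of degree $p$ that is divisible by $UW$. We write this form as a polynomial in $U+W$ and $UW$, and set $W=-V$. Note that the $j$th product in \eqref{EqWaring} has $p-j$ factors, each equal to $UV$ or to $U-V$.
\end{Rem}

\section{Embedding of the $p$-closed modules}\label{SecEmb}

In this section we prove Theorem \ref{ThmEmb}. The upper bound will come from evaluating polynomials at a point with denominators. Let $t$ be a new variable, and put:
\[
B:=R[t],\qquad \xi:=\frac{1+p^2t}{p^3}\in\QQ[t],\qquad \omega:=(t^p-t)^p.
\]
We construct two polynomials $\tau$ and $r$ and apply them to elements $k\xi+v$ with $k\in R$ and $v\in B$. Modulo $p^2$, the value of $\tau$ does not depend on $v$. Hence $g\circ\tau$ supplies a starting value but no new operation. The polynomial $r$ is close to the identity on $B$, and close to $0$ on the remaining elements. Hence $r^p$ supplies $p$th powers without increasing denominators.

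Let $\varphi:=(x-x^p)/p$, and define:
\begin{gather*}
y_0:=p^3x,\qquad y_1:=\varphi(y_0),\qquad y_2:=\varphi(y_1),\\
\tau:=(y_2^p-y_2)^p,\qquad e:=\prod_{j=0}^2(1-y_j^{p-1}).
\end{gather*}
Each $y_j$ has type $1$ and lies in $p^{3-j}x\ZZ[x]$. Thus $\tau\in x\ZZ[x]$ is nonconstant of type $1$, and $e\in1+p\ZZ[x]$ has type $0$. We fix an integer $\nu$ with
\[
\nu\geq20p\deg e\quad\text{and}\quad\nu\equiv3\pmod{p-1},
\]
and we put:
\[
C:=10p+20\nu,\qquad r:=x\,e^{p^C}.
\]
Then $r$ has type $1$ and $r\equiv x\pmod{p\ZZ[x]}$.

\begin{Lem}\label{LemValues}
Let $k\in R$, $v\in B$, and $u=k\xi+v$. Then:
\begin{enumerate}
\item $\tau(u)\in k^p\omega+p^2B$;
\item if $k\notin p^3R$, then $r(u)\in pB$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Fermat's theorem, $\varphi(R)\subseteq R$. For $l\in R$, $b\in B$ and $j\in\NN$, \eqref{EqLift} gives:
\[
\varphi(l+p^jb)\in\varphi(l)+p^{j-1}b+p^jB.
\]
We have $y_0(u)=k+p^2(kt+pv)$. Using the last formula with $j=2$ and then with $j=1$, we obtain:
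\[
y_1(u)\in\varphi(k)+pkt+p^2B,\qquad y_2(u)\in\varphi(\varphi(k))+kt+pB.
\]
Hence $y_2(u)^p-y_2(u)\equiv k(t^p-t)\pmod{pB}$, and (1) follows from \eqref{EqLift}.

For (2), let $j=v_p(k)\in\{0,1,2\}$. The map $\varphi$ lowers the valuation of every nonzero element of $pR$ by exactly $1$. So $y_j(u)$ is congruent modulo $pB$ to a unit of $R$, and $1-y_j(u)^{p-1}\in pB$. The other two factors of $e(u)$ lie in $B$. Thus $e(u)\in pB$. Since $p^3u\in B$ and $p^C\geq4$, we get $r(u)\in pB$.
\end{proof}

For the lower bound in Theorem \ref{ThmEmb} we need exact $p$th powers, while $r^p$ only approximates them. The following lemma finds a submodule on which all errors can be cancelled.

\begin{Lem}\label{LemExact}
Let $M$ be an $R$-submodule of $R[x]$ that contains $1$ and is closed under $p^8x^2$, $r^p$ and $p^2r^\nu$. Then
\[
M^\circ:=\{u\in M\mid p^2u^\nu\in M\}
\]
is a $p$-closed submodule of $R[x]$.
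\end{Lem}

\begin{proof}
Since $2$ is a unit of $R$, we have $p^8uv\in M$ for all $u,v\in M$ by \eqref{EqPol}. By induction, a product of $l\geq0$ elements of $p^{-2}M$ lies in $p^{-10l}M$.

Let $u,v\in M^\circ$, and let $w$ be either $u^p$ or an $R$-linear combination of $u$ and $v$. For $n\in\NN_0$, the power $w^n$ is an $R$-linear combination of products $u^av^b$ with $a+b\leq pn$. Dividing $a$ and $b$ by $\nu$ with remainder, we write $u^av^b$ as a product of at most $pn/\nu+2\nu$ factors from $\{u,v,u^\nu,v^\nu\}\subseteq p^{-2}M$. Therefore, for all $g\in R[x]$ and $k\in\NN$:
\begin{equation}\label{EqAbsorb}
k\geq\frac{10p\deg g}{\nu}+20\nu\quad\Longrightarrow\quad p^kg(w)\in M.
\end{equation}

Let $\mu\in\{p,\nu\}$. Then:
\[
r^\mu-x^\mu=\sum_{j=1}^{\mu p^C}\binom{\mu p^C}{j}x^\mu(e-1)^j.
\]
The $j$th summand has degree at most $\nu+j\deg e$. From $\binom{n}{j}=\frac nj\binom{n-1}{j-1}$ and $e-1\in p\ZZ[x]$ we see that it is divisible by $p^{C-v_p(j)+j}$. Since $v_p(j)\leq j/2$, the choice of $\nu$ and $C$ gives:
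\[
C-v_p(j)+j\ \geq\ 10p+20\nu+\frac j2\ \geq\ \frac{10p(\nu+j\deg e)}{\nu}+20\nu.
\]
So \eqref{EqAbsorb} applies to every summand, and:
\begin{equation}\label{EqError}
r(w)^p-w^p\in M,\qquad r(w)^\nu-w^\nu\in M.
\end{equation}

We first take $w=u$. Since $r(u)^p\in M$, \eqref{EqError} shows that $u^p\in M$. Thus each $w$ under consideration lies in $M$, and hence $p^2r(w)^\nu\in M$. By \eqref{EqError} again, $p^2w^\nu\in M$, that is, $w\in M^\circ$. Finally, $1\in M^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEmb}]
We define:
\begin{equation}\label{EqF}
f:=1+r^p+p^8x^2+p^2r^\nu+\sum_{g\in G}g(\tau)+\sum_{g\in G}p^2g(\tau)^\nu.
\end{equation}
The summands have the types $0$, $1$, $2$, $3$, $d_g$ and $3d_g$, respectively. Since $G$ is separated, each of them is a component of $f$. In particular, $f$ is nonconstant. Also $f(0)=1$.

By Lemma \ref{LemComp}, $M$ is closed under each summand of \eqref{EqF}. Since $x\in M$, it contains each summand, and in particular $p^8x^2$. Hence Lemma \ref{LemExact} applies, and $g(\tau)\in M^\circ$ for all $g\in G$. The set $\{g\in R[x]\mid g(\tau)\in M^\circ\}$ is therefore a $p$-closed submodule containing $G$. This proves the first inclusion.

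For the second inclusion we put:
\[
S:=\{g(\omega)\mid g\in\Pg(G)\}+p^2B,\qquad A:=R\xi+S.
\]
Then $S$ is a $p$-closed submodule of $B$. For $k\in R$ we have $k\xi\in B$ if and only if $k\in p^3R$. Since $p^3\xi=1+p^2t\in S$, it follows that $A\cap B=S$.

We claim that every summand of \eqref{EqF} maps $A$ into $S$. Let $u=k\xi+v$ with $k\in R$ and $v\in S$. We have $1\in S$, and $p^8u^2=p^2(p^3u)^2\in p^2B$.

If $k\in p^3R$, then $u\in S$ and $r(u)\in u+pB$. Hence $r(u)^p\in u^p+p^2B\subseteq S$ and $p^2r(u)^\nu\in p^2B$. If $k\notin p^3R$, then both $r(u)^p$ and $p^2r(u)^\nu$ lie in $p^2B$ by Lemma \ref{LemValues}(2).

Now let $g\in G$. By Lemma \ref{LemValues}(1), $g(\tau(u))\in g(k^p\omega)+p^2B$. In particular, $p^2g(\tau(u))^\nu\in p^2B$. If $k\in pR$, then $g(k^p\omega)\in p^2B$ because $g(0)=0$. If $k$ is a unit, then $(k^p)^{p-1}\equiv1\pmod{p^2R}$. Since $g$ has type $d_g$, this gives:
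\[
g(k^p\omega)\equiv k^{pd_g}g(\omega)\pmod{p^2B}.
\]
In both cases $g(\tau(u))\in S$, and the claim holds.

The integer polynomials under which $A$ is closed form a subnearring, and we have shown that it contains $x$ and $f$. Since $A$ is an $R$-module containing $\xi$, we get $h(\xi)\in A$ for all $h\in M$.

Finally, let $g\in R[x]$ be such that $g\circ\tau\in M$. Lemma \ref{LemValues}(1) gives $\tau(\xi)\in\omega+p^2B$. Hence $g(\tau(\xi))\in A\cap B=S$, and so $g(\omega)\in S$. Thus there is $g'\in\Pg(G)$ with $(g-g')(\omega)\in p^2B$. Substitution of a nonconstant monic polynomial is injective over every commutative ring, and in particular over $R/p^2R$. Therefore $g-g'\in p^2R[x]$.
\end{proof}

\section{An undecidable subnearring}\label{SecUnd}

It remains to encode computations in a $p$-closed module in a way that is visible modulo $p^2$. Most of this section is devoted to the following theorem.

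\begin{Thm}\label{ThmMachine}
Let $K\subseteq\NN_0$ be recursively enumerable. For every sufficiently large prime $p$ there are a separated set $G\subseteq x\ZZ[x]$ and a computable sequence $(g_n)_{n\in\NN_0}$ of nonzero polynomials in $\ZZ[x]$ such that:
\begin{enumerate}
\item if $n\in K$, then $g_n\in\Pg(G)$;
\item if $n\notin K$, then $g_n\notin\Pg(G)+p^2R[x]$.
\end{enumerate}
\end{Thm}

Translating the instructions of a Minsky machine into algebraic relations is a well-known method; see the survey \cite{Sap15}, and \cite{Umi16} for membership problems in differential polynomial algebras. Storing a number $n$ in an exponent $p^n$ is familiar from undecidability proofs in characteristic $p$, such as \cite{Phe91}. In our setting a $p$th power shifts all exponents of a relation at the same time. For this reason we let the state of the machine travel to the counter on which it acts.

We fix a Minsky machine for $K$ as in Theorem \ref{ThmMinsky}. We use the following commuting letters: two \emph{heads} $q,\bar q$ for each $q\in Q$, and three \emph{markers} $b_0,b_1,b_2$. A \emph{rule} is one of the following pairs $\rho=(m_\rho,m'_\rho)$ of monomials:
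\begin{enumerate}
\item[(R1)] $(q,\ \bar q)$ and $(\bar q,\ q^p)$, for every $q\in Q$;
\item[(R2)] $(q\,b_j,\ \overline{q'}\,b_j^p)$, if the instruction of $q$ is $\mathrm{inc}(j,q')$;
\item[(R3)] $(q\,b_0b_j,\ \overline{q'}\,b_0b_j)$ and $(q\,b_j^p,\ \overline{q''}\,b_j)$, if the instruction of $q$ is $\mathrm{dec}(j,q',q'')$.
\end{enumerate}
Each side of a rule contains exactly one head, and the heads on the two sides are different. Both sides contain the same markers, and $b_0$ has the same exponent on both sides. The number of rules does not depend on $p$.

\begin{Def}
A \emph{configuration monomial} is a monomial of the form
\[
q^{p^i}b_0\,b_1^{p^{n_1}}b_2^{p^{n_2}}\quad\text{or}\quad\bar q^{\,p^i}b_0\,b_1^{p^{n_1}}b_2^{p^{n_2}},
\]
with $q\in Q$ and $i,n_1,n_2\in\NN_0$. It \emph{represents} the configuration $(q,n_1,n_2)$. Two configuration monomials are \emph{adjacent} if they are, in some order, $m_\rho^{p^i}y$ and $(m'_\rho)^{p^i}y$. Here $\rho$ is a rule, $i\in\NN_0$, and $y$ is a product with one factor $b_j^{p^{l_j}}$, $l_j\in\NN_0$, for each marker $b_j$ that does not occur in $\rho$. We denote by $\sim$ the equivalence relation generated by adjacency.
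\end{Def}

We put $c_n:=q_0\,b_0\,b_1^{p^{2^n}}b_2$ for $n\in\NN_0$, and $c_*:=q_h\,b_0b_1b_2$.

\begin{Lem}\label{LemSim}
For all $n\in\NN_0$, we have $c_n\sim c_*$ if and only if $n\in K$.
\end{Lem}

\begin{proof}
By the rules (R1), all monomials that represent the same configuration are equivalent. Every step of the machine from $(q,n_1,n_2)$ is realized by an adjacency. We use $i=n_j$ for an increment, $i=0$ for a successful zero test, and $i=n_j-1$ for a decrement. Hence $n\in K$ implies $c_n\sim c_*$.

Conversely, two adjacent monomials represent either the same configuration, or a configuration and its successor. For (R1) and (R2) this is clear. The first rule in (R3) applies only with $i=0$, since $b_0$ has exponent $1$, and so it requires $n_j=0$. The left side of the second rule in (R3) requires $n_j=i+1>0$. Since the machine is deterministic and $q_h$ has no instruction, a configuration with a successor leads to $(q_h,0,0)$ if and only if its successor does. So the property of leading to $(q_h,0,0)$ is constant on the classes of $\sim$, and $c_n\sim c_*$ implies $n\in K$.
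\end{proof}

For each rule $\rho$ we add a further letter $z_\rho$, called a \emph{flag}. Flags will give different types to different rules. Let $\Gamma$ be the group of Laurent monomials in the heads, markers and flags, and put:
\[
u_\rho:=m_\rho z_\rho^{-1},\qquad v_\rho:=m'_\rho z_\rho^{-1}.
\]
For $i\in\NN_0$, let $E_i\subseteq R[\Gamma]$ consist of the elements
\[
b_j^{p^i},\qquad z_\rho^{p^i},\qquad u_\rho^{p^i}-v_\rho^{p^i},\qquad(u_\rho v_\rho)^{p^i},
\]
where $j\in\{0,1,2\}$ and $\rho$ is a rule. Let $E:=\{1\}\cup\bigcup_{i\in\NN_0}E_i$. A \emph{term} of a product of elements of $E$ is a Laurent monomial obtained by choosing one monomial from each factor and multiplying these.

\begin{Lem}\label{LemProducts}
If a product of $p$ elements of $E$ has a configuration monomial among its terms, then it is the difference of two adjacent configuration monomials.
\end{Lem}

\begin{proof}
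We use the following observation: if $1\leq k\leq p-1$ and a sum of $k$ powers of $p$ is a power of $p$, then $k=1$. This follows by reducing modulo $p-1$.

Let the configuration monomial $c$ be a term of the product. No factor has the form $(u_\rho v_\rho)^{p^i}$, because such a factor contributes two different heads, and heads never have negative exponents. Let $k$ be the number of binomial factors. Since $c$ contains a head, $k\geq1$. A binomial factor contributes a negative power of a flag, and $c$ contains no flag. Hence some factor is a power of a flag, and at most $p-1$ factors contribute heads or markers.

The exponent of the head of $c$ is a sum of $k$ powers of $p$, and so $k=1$. Let $u_\rho^{p^i}-v_\rho^{p^i}$ be the binomial factor. In the same way, each marker is contributed by exactly one factor. Thus the product of the other factors is $z_\rho^{p^i}y$, where $y$ has one factor $b_j^{p^{l_j}}$ for each marker that does not occur in $\rho$. The whole product is:
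\[
m_\rho^{p^i}y-(m'_\rho)^{p^i}y.
\]
One of these two monomials is $c$. By the form of the rules, the other is a configuration monomial as well.
\end{proof}

Next we replace all letters by powers of $x$. The exponents in our monomials are unbounded, but each is a signed sum of boundedly many powers of $p$. This is enough to keep the monomials distinct. For $L\in\NN$, let $X_L\subseteq\ZZ$ be the set of sums of $L$ elements of $\{0\}\cup\{\pm p^i\mid i\in\NN_0\}$.

\begin{Lem}\label{LemKron}
For all $L,n\in\NN$ there are $k\in\NN$ and $\boldsymbol{\theta}\in\ZZ^n$ such that $\sum_{i=1}^na_iw_i\neq0$ for all $\boldsymbol{a}\in\boldsymbol{\theta}+p^k\ZZ^n$ and all nonzero $\boldsymbol{w}\in X_L^n$.
\end{Lem}

\begin{proof}
If $w\in X_L$ is divisible by $p$, then $w/p\in X_L$. Indeed, the summands $\pm1$ of $w$ add up to $lp$ for some $l\in\ZZ$, and there are at least $|l|$ of them. We can replace them by $|l|$ summands $\pm p$. So it suffices to consider vectors in $Y:=X_L^n\setminus p\ZZ^n$.

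In the ring $\widehat{\ZZ}_p$ of $p$-adic integers the set $\{0\}\cup\{\pm p^i\mid i\in\NN_0\}$ is compact. Hence $X_L^n$ and its closed subset $Y$ are compact. Since $\widehat{\ZZ}_p$ is uncountable, we can choose $\eta_1,\dots,\eta_n\in\widehat{\ZZ}_p$ that are linearly independent over $\QQ$. The continuous map $\boldsymbol{w}\mapsto\sum_i\eta_iw_i$ has no zero on $Y$, because $Y$ consists of nonzero integer vectors. By compactness, there is $k\in\NN$ such that none of its values on $Y$ is divisible by $p^k$. We choose integers $\theta_i\equiv\eta_i\pmod{p^k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMachine}]
Let $\alpha_1,\dots,\alpha_s$ be the markers and the flags. The number $s$ depends only on the machine. Let $p>13^{s+1}$ be a prime. Let $\Gamma_0\subseteq\Gamma$ be the set of products of at most $8p$ elements $\alpha^{\pm p^i}$, where $\alpha$ is any letter and $i\in\NN_0$. It contains all configuration monomials, and all terms of products of $p$ elements of $E$.

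We choose a group homomorphism $a\colon\Gamma\to\ZZ$ such that:
\begin{enumerate}
\item[(a)] $a$ is injective on $\Gamma_0$;
\item[(b)] modulo $p-1$, we have $a(\alpha_l)\equiv13^l$ for $l\in[s]$, and $a(\alpha)\equiv0$ for every head $\alpha$;
\item[(c)] $a$ is positive on all letters, and larger on each head than on each flag.
\end{enumerate}
This is possible. By Lemma \ref{LemKron} with $L=16p$, (a) holds as soon as the values of $a$ on the letters lie in suitable residue classes modulo a power of $p$. By the Chinese remainder theorem these conditions are compatible with (b). We then choose large representatives, those of the heads last, to obtain (c).

Let $\kappa\colon R[\Gamma]\to R[x,x^{-1}]$ be the $R$-algebra homomorphism with $\kappa(\gamma)=x^{a(\gamma)}$ for $\gamma\in\Gamma$. By (c), $\kappa(E_i)\subseteq x\ZZ[x]$ for all $i$. We define:
\[
G:=\kappa(E_0),\qquad g_n:=p\,\kappa(c_n-c_*).
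\]
The polynomials $g_n$ are nonzero by (a). They form a computable sequence, since $a$ is determined by finitely many integers.

We first check that $G$ is separated. By (b), $\kappa(\alpha_l)$ has type $13^l$. For a rule $\rho$ with $z_\rho=\alpha_l$, let $\delta_\rho$ be $-13^l$ plus the sum of the numbers $13^{l'}$ for which $\alpha_{l'}$ is a marker in $\rho$. Then $\kappa(u_\rho-v_\rho)$ has type $\delta_\rho$, and $\kappa(u_\rho v_\rho)$ has type $2\delta_\rho$. So the numbers in Definition \ref{DefClosed} are:
\[
0,\ 1,\ 2,\ 3,\qquad13^l,\ 3\cdot13^l\quad(l\in[s]),\qquad\delta_\rho,\ 2\delta_\rho,\ 3\delta_\rho,\ 6\delta_\rho\quad(\rho\text{ a rule}).
\]
They are written in base $13$ with digits in $\{-6,\dots,6\}$, and such representations are unique. Their digit sequences are pairwise different, because the only negative digit of $j\delta_\rho$ is $-j$, at the position of $z_\rho$. All of them have absolute value less than $13^{s+1}/2$. Hence they are pairwise incongruent modulo $p-1$.

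Next we prove (1). By induction on $i$ we have $\kappa(E_i)\subseteq\Pg(G)$. Indeed, the monomials in $E_{i+1}$ are $p$th powers of monomials in $E_i$. For the binomials we use \eqref{EqWaring} with $U=u_\rho^{p^i}$ and $V=v_\rho^{p^i}$, together with Lemma \ref{LemClosed}(1). If $c,c'$ are adjacent, then:
\[
c-c'=\pm(u_\rho^{p^i}-v_\rho^{p^i})\,z_\rho^{p^i}\,y.
\]
Up to sign, this is a product of at most five elements of $E$. By Lemma \ref{LemClosed}(1), $p\,\kappa(c-c')\in\Pg(G)$. If $n\in K$, then by Lemma \ref{LemSim} the polynomial $g_n$ is a sum of such elements.

Finally we prove (2). Let $S$ be the $R$-span of $\kappa(E)\cup p\,\kappa(\Pi(E))$. The $p$th power of a monomial in $\kappa(E)$ lies in $\kappa(E)$, and the $p$th power of a binomial in $\kappa(E)$ lies in $S$ by \eqref{EqWaring}. So Lemma \ref{LemClosed}(2) gives:
\[
\Pg(G)+p^2R[x]\subseteq S+p^2R[x].
\]
Let $\lambda\colon R[x]\to R$ be the linear map that adds the coefficients of the powers $x^{a(c)}$, where $c$ runs over the configuration monomials with $c\sim c_*$. Consider a product $\pi\in\Pi(E)$. If none of its terms is a configuration monomial, then $\lambda(\kappa(\pi))=0$ by (a). Otherwise, by Lemma \ref{LemProducts}, $\pi=c-c'$ with $c\sim c'$, and again $\lambda(\kappa(\pi))=0$ by (a). Since $E\subseteq\Pi(E)$, we get $\lambda(S)=0$. Hence $\lambda$ maps $\Pg(G)+p^2R[x]$ into $p^2R$. If $n\notin K$, then $\lambda(g_n)=-p$ by Lemma \ref{LemSim} and (a). This proves (2).
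\end{proof}

We can now put the two constructions together. The only remaining point is to return from $R$ to $\ZZ$ in a computable way.

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Choose $p$, $G$ and $(g_n)$ by Theorem \ref{ThmMachine}, and then $f$, $\tau$ and $M$ by Theorem \ref{ThmEmb}. The two theorems give:
\begin{equation}\label{EqLocal}
n\in K\iff g_n\circ\tau\in M.
\end{equation}
Let $N:=\gen{x,f}$. We have $1=f(0)\in N$. Since $p^8x^2\in M$, there is a positive integer $m$ prime to $p$ with $mp^8x^2\in N$. As $N$ is closed under composition, \eqref{EqPol} gives $2mp^8uv\in N$ for all $u,v\in N$. By induction, $(2mp^8)^jx^j\in N$ for all $j\in\NN_0$. Hence $(2mp^8)^Dh\in N$ for every $h\in\ZZ[x]$ of degree at most $D$.

We put:
\[
D_n:=\deg(g_n\circ\tau),\qquad h_n:=(2m)^{D_n}\,(g_n\circ\tau).
\]
This sequence is computable, and $p^{8D_n}h_n\in N$ for all $n$. If $n\in K$, then by \eqref{EqLocal} we also have $m'h_n\in N$ for some integer $m'$ prime to $p$. Since $m'$ and $p^{8D_n}$ are coprime, $h_n\in N$. Conversely, if $h_n\in N$, then $g_n\circ\tau\in M$ because $2m$ is a unit of $R$, and so $n\in K$.

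The second equivalence of the theorem is Lemma \ref{LemGen}(2). The last statement follows by taking for $K$ a set that is not recursive.
\end{proof}

A finitely generated subnearring is recursively enumerable, uniformly in its generators. Taking for $K$ the halting problem, we see that the subnearring membership problem is many-one equivalent to the halting problem.

\begin{proof}[Proof of Corollary \ref{CorClone}]
Let $f$ be the polynomial constructed above for a nonrecursive set $K$. By Lemma \ref{LemGen}(1), the unary term operations of $(\ZZ,+,-,f)$ are the functions induced by the members of $\gen{x,f}$. Distinct polynomials induce distinct functions on $\ZZ$, so the first statement follows from Theorem \ref{ThmMain}. The algebras $(\ZZ,+,-,f)$ and $(\ZZ,+,-,f,h)$ are term equivalent exactly when $h$ induces a term operation of the first. Since $f(0)=1$, all constant functions are term operations of both algebras. Hence term equivalence and polynomial equivalence coincide for them.
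\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRat}]
We have to decide whether $h$ lies in the $\QQ$-span $V$ of $\gen{F}$. Let $J$ be the set of exponents that occur in members of $F$. We claim that $V$ is the least subspace of $\QQ[x]$ that contains $F$ and is closed under products of $j$ elements for each $j\in J$. For $j=0$ this means that it contains $1$.

Such a subspace is closed under all members of $F$, so it contains $V$ by Lemma \ref{LemGen}(1). Conversely, let $u\in\gen{F}$. Then $f(ku)\in V$ for all $f\in F$ and $k\in\ZZ$. Inverting a Vandermonde matrix, we get $u^j\in V$ for all $j\in J$. By \eqref{EqPol} and multilinearity, $V$ is closed under products of $j$ elements. This proves the claim.

If $J\subseteq\{0,1\}$, then $V$ is spanned by $F$, together with $1$ if $0\in J$, and we use linear algebra. Otherwise, choose $j\in J$ with $j\geq2$ and a nonconstant $f\in F$, and put $w:=f^{j-1}$. Then $V$ is a $\QQ[w]$-submodule of $\QQ[x]$. The module $\QQ[x]$ is free over the Euclidean ring $\QQ[w]$, with basis $1,x,\dots,x^{\deg w-1}$. So membership in its finitely generated submodules can be decided using Hermite normal forms.

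Let $F_0:=F$, and let $F_{i+1}$ consist of $F_i$ and all products of $l$ elements of $F_i$ with $l\in J$. Let $V_i\subseteq V$ be the $\QQ[w]$-module generated by the finite set $F_i$. Since $\QQ[x]$ is a noetherian $\QQ[w]$-module, there is an $i$ with $V_{i+1}=V_i$, and we can find it. Products are $\QQ[w]$-multilinear, so the claim gives $V_i=V$. It remains to test whether $h\in V_i$.
\end{proof}

\begin{Rem}
The number of generators in Theorem \ref{ThmMain} is optimal, but the degree of the polynomial \eqref{EqF} is very large. We do not know the least degree of a polynomial $f$ for which membership in $\gen{f}$ is undecidable.
\end{Rem}

\begin{thebibliography}{Umi16}

\bibitem[Aic13]{Aic13}
E.~Aichinger.
\newblock Generating polynomials using function composition.
\newblock {\em Quaest. Math.}, 36:39--46, 2013.

\bibitem[AK17]{AK17}
E.~Aichinger and S.~Kreinecker.
\newblock Subnearrings of $(\mathbb{Z}[x],+,\circ)$.
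\newblock arXiv:1709.01345, 2017.

\bibitem[Dar99]{Dar99}
V.~Sh.~Darsalia.
\newblock On the algorithmic decidability of property of expressibility for polynomials (in Russian).
\newblock {\em Fundam. Prikl. Mat.}, 5(3):931--935, 1999.

\bibitem[Fio21]{Fio21}
S.~Fioravanti.
\newblock Expansions of abelian squarefree groups.
\newblock {\em Internat. J. Algebra Comput.}, 31:623--638, 2021.

\bibitem[Kre19]{Kre19}
S.~Kreinecker.
\newblock Closed function sets on groups of prime order.
\newblock {\em J. Mult.-Valued Logic Soft Comput.}, 33:51--74, 2019. arXiv:1810.09175.

\bibitem[Min61]{Min61}
M.~L.~Minsky.
\newblock Recursive unsolvability of Post's problem of ``tag'' and other topics in theory of Turing machines.
\newblock {\em Ann. of Math. (2)}, 74:437--455, 1961.

\bibitem[Phe91]{Phe91}
T.~Pheidas.
\newblock Hilbert's tenth problem for fields of rational functions over finite fields.
\newblock {\em Invent. Math.}, 103:1--8, 1991.

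\bibitem[Pil83]{Pil83}
G.~Pilz.
\newblock {\em Near-rings}.
\newblock North-Holland, Amsterdam, second edition, 1983.

\bibitem[Sap15]{Sap15}
M.~Sapir.
\newblock Minsky machines and algorithmic problems.
\newblock arXiv:1504.07736, 2015.

\bibitem[Umi16]{Umi16}
U.~Umirbaev.
\newblock Algorithmic problems for differential polynomial algebras.
\newblock {\em J. Algebra}, 455:77--92, 2016. arXiv:1509.07230.

\end{thebibliography}

\end{document}
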